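\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\dd}{\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Gram}{\operatorname{Gram}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\fp}{\operatorname{f.p.}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ab}{\bar\alpha}
\newcommand{\hh}{\mathsf h}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\title{Holographic Reconstruction of Lovelock--Horndeski Theory\\ from Boundary Correlators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
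How much of a scalar--tensor Lagrangian is fixed by the correlators on the boundary of its linear-dilaton AdS vacuum? The known holographic inverse covers a four-parameter string-derived family in five dimensions, and three of its four inputs are coefficients of bulk Fefferman--Graham modes. We treat the entire shift-symmetric Lovelock--Horndeski class, which has $d+1$ free functions, in every boundary dimension $d\ge3$, and we use correlators alone. Under one explicit nonvanishing condition on the cubic couplings, we prove that the tree-level vacuum correlators determine the full Taylor series of the Lagrangian, up to a constant disformal change of frame and terms that do not affect the field equations. The statement is sharp at each order: correlators with at most $n$ points fix every coupling of degree at most $n$ except one, and the $(n+1)$-point function fixes that one. For the string-derived family the condition is that the Gauss--Bonnet coefficient be nonzero, and we give all couplings and $\ell^3/G_5$ as rational functions of two- and three-point data. We also obtain the two-point functions and the four-dimensional Weyl anomaly for the whole class. They show that, with the scalar kinetic sign of the string reduction, the graviton and the scalar cannot both have positive kinetic energy on this vacuum.
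\end{abstract}

\section{Introduction}
\label{sec:intro}

In the classical limit of the AdS/CFT correspondence, everything available to a boundary observer in the vacuum is contained in the renormalized on-shell action,
\begin{equation}
 W[g_{(0)},\phi_{(0)}]=\log Z_{\rm QFT}[g_{(0)},\phi_{(0)}],
\end{equation}
whose derivatives with respect to the sources are the connected correlators~\cite{Maldacena,GKP,Witten}. Holographic renormalization computes $W$ from a bulk Lagrangian, up to local terms~\cite{HS,dHSS}. We study the converse problem of computing the Lagrangian from $W$.

Lovelock densities, Horndeski interactions and their extension to arbitrary dimension, the generalized Galileons, have second-order field equations~\cite{Lovelock,Horndeski,DGSZ}. We call the shift-symmetric members of this class Lovelock--Horndeski theories. They can support the vacuum
\begin{equation}
 \dd s^2=\frac{\ell^2\dd\rho^2}{4\rho^2}+\frac{\dd x^i\dd x^i}{\rho},
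 \qquad \phi=s\log\rho,\qquad s\neq0 ,
 \label{eq:vacuum}
\end{equation}
which is scale invariant but not conformally invariant. For the Einstein-tensor kinetic coupling, the anomaly on this vacuum was studied by Li and L\"u~\cite{LiLu} and the two-point functions by Li, L\"u and Zhang~\cite{LLZ}. Nakayama had earlier found an $R^2$ anomaly in gravity with a preferred radial foliation~\cite{Nakayama}.

The closest work to ours is that of Wu~\cite{Wu} on the five-dimensional string-derived Lovelock--Horndeski (SDLH) theory of Wu and Stone~\cite{WuStone},
\begin{equation}
 S=\frac1{16\pi G_5}\int\dd^5x\sqrt{|G|}\,\big(R+\alpha_0X+\alpha_1\mathcal L_{\rm GB}
 +\alpha_2\cG^{MN}\phi_M\phi_N+\alpha_3X\Box\phi+\alpha_4X^2\big).
 \label{eq:sdlh}
\end{equation}
Here $\phi_M=\nabla_M\phi$, $X=\phi_M\phi^M$, and $\cG^{MN}$ is the Einstein tensor. Wu renormalized this theory and recovered its four normalization-invariant parameters from a quartet $(C_g,sC_\phi,s^2D_\phi,a_E+a_C)$. The last entry is an anomaly coefficient. The first three convert bulk Fefferman--Graham coefficients into one-point functions, so their definition involves the bulk solution as well as $W$. The anomaly has only three coefficients, and spherical entanglement was later found to be blind to a direction in coupling space~\cite{WuEE}. These results leave open whether $W$ determines the couplings, even within the family~\eqref{eq:sdlh}.

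We answer the question for the whole class. When the level sets of $\phi$ are used as radial slices, each theory is described by one function $P(\nu,e,\varrho)$. Its arguments measure the departure of the squared lapse, the extrinsic curvature and the intrinsic curvature from their vacuum values, and it obeys the wave equation $P_{ee}=4P_{\nu\varrho}$. Terms that do not affect the field equations are invisible to the correlators, and so are the changes of frame
\begin{equation}
 G_{MN}\longrightarrow\lambda_1^2\,G_{MN}+\lambda_2\,\phi_M\phi_N,
 \qquad \lambda_1,\lambda_2\ \text{constant}.
 \label{eq:disformal}
\end{equation}
Removing these freedoms gives a \emph{normal form} $P=P_2+P_3+\cdots$, with $P_n$ homogeneous of degree $n$. We call the vacuum \emph{regular} if the tensor and scalar modes are nondegenerate and have positive squared speeds, so that Euclidean correlators are defined. We call the theory \emph{generic} if at least one of the two cubic couplings $\Gamma_1,\Gamma_2$ in Eq.~\eqref{eq:Gamma} is nonzero.

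\medskip\noindent\textbf{Reconstruction theorem.}
\emph{Let $d\ge3$ and $n\ge3$. Let $P$ and $\widetilde P$ be the normal forms of two Lovelock--Horndeski theories with regular vacua, and let $P$ be generic. Their tree-level correlators with at most $n$ points agree up to contact terms if and only if
\begin{equation}
 \widetilde P_j=P_j\quad(j<n),\qquad \widetilde P_n-P_n\in\mathbb R\,\cK_n ,
 \label{eq:main}
\end{equation}
where $\cK_n$ is the polynomial~\eqref{eq:Kn}. In particular, all correlators agree if and only if $P$ and $\widetilde P$ have the same Taylor series.}
\medskip

For real-analytic coupling functions the Lagrangian is therefore determined, up to the freedoms just listed. The case $d=3$ covers four-dimensional Horndeski theory with a nonzero cubic extrinsic-curvature coupling. For a regular SDLH vacuum, genericity is equivalent to $\alpha_1\ne0$, which is also assumed in the string-frame inverse of~\cite{Wu}. Three-point functions then suffice, and Eq.~\eqref{eq:inverse} gives the inverse in closed form.

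Several tools come from other subjects. The slicing is the unitary gauge of cosmology, in which the four-dimensional Horndeski action and its quadratic and cubic expansions are known~\cite{GLPV,KYY,GaoEtAl}. Invariance of that class under Eq.~\eqref{eq:disformal}, and its use to normalize the tensor speed, appear in~\cite{BL,CGNV}. Redundant inflationary couplings, including the scalar cubic redundancy that $\cK_n$ generalizes, were analyzed in~\cite{RP,BCCV}. The total-energy singularity of momentum-space correlators was identified in~\cite{MP,Raju}. Recovering one Taylor coefficient at a time is the higher-order linearization method of inverse problems~\cite{KLU,LLLS}. What we add is a determination of all redundancies at every order, and a proof that each of them is lifted at the next order.

Section~\ref{sec:class} constructs the normal form, and section~\ref{sec:functional} defines the renormalized functional. Section~\ref{sec:anomaly} gives the two-point functions and the anomaly. Section~\ref{sec:contact} analyzes contact vertices, and section~\ref{sec:proof} proves the theorem. Section~\ref{sec:string} treats the string-derived family, and section~\ref{sec:conclusions} concludes.

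\section{The Lovelock--Horndeski class and the linear-dilaton branch}
\label{sec:class}

\subsection{Level sets of the scalar as radial slices}

We work in Euclidean signature and keep the Lorentzian sign of the Lagrangian, so that $W$ is the on-shell value of $S$. Set $r=-\phi/2s$ and $z=e^{-r}$, which also fixes the normalization of the scalar, and write
\begin{equation}
 \dd s^2=y\,\dd r^2+\gamma_{ij}(\dd x^i+N^i\dd r)(\dd x^j+N^j\dd r),\qquad
 E=\tfrac12\gamma^{-1}\dot\gamma,\qquad
 \varrho^{ij}_{kl}=\tfrac12R^{ij}{}_{kl}[\gamma].
\end{equation}
A dot is $\partial_r$ minus the Lie derivative along $N^i$.

Give each matrix weight one and $\varrho$ weight two. For a product of total weight $m\le d$, let $[\,\cdots]$ denote its contraction with the generalized Kronecker delta of rank $m$, and put
\begin{equation}
 \av{\,\cdots}=\frac{(d-m)!}{d!}\,[\,\cdots].
\end{equation}
Inside $\av{\,\cdots}$ the factors commute and the identity matrix acts as the number $1$. For example, $\av E=\tr E/d$ and $\av\varrho=R/d(d-1)$. For rank-one factors $(vv)^i{}_j=v^iv_j$,
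\begin{equation}
 [(v_1v_1)\cdots(v_mv_m)]=\Gram(v_1,\dots,v_m)\equiv\det(v_k\cdot v_l).
 \label{eq:gram}
\end{equation}

Appendix~\ref{app:wave} shows that, up to total derivatives, the Lovelock--Horndeski actions are exactly
\begin{equation}
 S=\int\dd r\,\dd^dx\sqrt\gamma\,\av{P(y,E,\varrho)},\qquad P_{EE}=4P_{y\varrho}.
 \label{eq:action}
\end{equation}
Here $P$ is smooth in $y$ and polynomial of weight at most $d$ in $(E,\varrho)$, and Newton's constant is absorbed in it. The values of $P$ and $P_E$ at $E=0$ are free. They consist of $d+1$ functions of $y$.

We write $\simeq$ for equality under $\int\dd r\,\dd^dx\sqrt\gamma$ up to radial boundary terms. Let $e=E-1$, let $\chi$ be any scalar, and let $\hh^i{}_j=D^iD_j\chi$. For $2p<d$,
\begin{equation}
 \dot\chi\av{\varrho^p}-2p\av{\hh\,e\,\varrho^{p-1}}+(d-2p)\chi\av{E\varrho^p}\simeq0 .
 \label{eq:ibp}
\end{equation}
To see this, differentiate $\int\dd^dx\sqrt\gamma\,\chi\av{\varrho^p}$ in $r$. The terms algebraic in $E$ give the Lovelock variation $\chi[E\varrho^p]$ of $[\varrho^p]$. The derivative part of $\dot\varrho$ is $-2DDE$, and the Bianchi identity lets us move both derivatives onto $\chi$. The same identity makes every $\av{\hh\varrho^{p-1}}$ a divergence, so $E$ may be replaced by $e$ in that term.

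\subsection{Vacuum equations and normal form}

The vacuum~\eqref{eq:vacuum} has $y=\ell^2$, $E=1$ and $\varrho=0$. Varying $y$ and the scale factor gives
\begin{equation}
 P_y=0,\qquad P=P_E
 \label{eq:vaceq}
\end{equation}
at that point. Put $\nu=y-\ell^2$.

By Eq.~\eqref{eq:ibp} with $\chi=1$, each $E\varrho^p$ is a total derivative. For even $d$, a term $\lambda_E\varrho^{d/2}$ with constant $\lambda_E$ is the Euler density of the slice. We subtract such terms until $P$ vanishes identically at $\nu=e=0$. Equation~\eqref{eq:vaceq} then removes the remaining linear terms, and the wave equation gives
\begin{align}
 P_2&=\tfrac a2e^2+b\,\nu e+\tfrac c2\nu^2+\tfrac a4\nu\varrho-\mu\,e\varrho,
 \label{eq:P2}\\
 P_3&=p_0\nu^3+p_1\nu^2e+p_2\big(\nu e^2+\tfrac14\nu^2\varrho\big)
 +p_3\big(e^3+\tfrac32\nu e\varrho\big)+p_4\big(e^2\varrho+\tfrac14\nu\varrho^2\big)+p_5\,e\varrho^2,
 \label{eq:P3}
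\end{align}
with $p_m=0$ for $m>d$.

A solution of given degree $n$ and weight $m$ is fixed by one Cauchy coefficient at $e=0$. Hence $P_n$ is a combination of
\begin{equation}
 H_{n,m}=\operatorname{Coeff}_{t^m}\big(\nu+te+\tfrac14t^2\varrho\big)^n,
 \qquad 0\le m\le\min(d,2n-1).
 \label{eq:basis}
\end{equation}
The monomials in $H_{n,m}$ are $\nu^{n-m+p}e^{m-2p}\varrho^p$, all with positive coefficients.

We assume $ab\Delta\ne0$ and use the abbreviations
\begin{equation}
 \Delta=ac-b^2,\quad \theta=\frac ab,\quad M=\mu+\frac{a^2}{4b},\quad
 \eta=\frac{4(d-2)M}a,\quad v_T^2=\frac{2\mu}a,\quad v_S^2=\frac{\eta b^2}{2d\Delta}.
 \label{eq:abbrev}
\end{equation}
The vacuum is regular if, in addition, $v_T^2>0$ and $v_S^2>0$. Regularity implies $\eta\ne0$. The theory is generic if $(\Gamma_1,\Gamma_2)\ne(0,0)$, where
\begin{equation}
 \Gamma_1=2p_4-\tfrac32\theta p_3,\qquad
 \Gamma_2=\tfrac14\eta\,p_4+(d-4)\hat p,\qquad \hat p=p_5-\tfrac14\theta p_4 .
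 \label{eq:Gamma}
\end{equation}

In Eq.~\eqref{eq:disformal}, $\lambda_2$ only translates $y$ and drops out of $\nu$. The parameter $\lambda_1$ acts as $P\to\lambda_1^dP(\lambda_1^2\nu,e,\varrho/\lambda_1^2)$ and divides both speeds by $\lambda_1$. Its effect on the boundary metric is undone by a translation of $r$, so it changes $W$ only by a local term. We complete the normal form by setting $v_T=1$. This choice is imposed in sections~\ref{sec:contact} and~\ref{sec:proof}.

\section{Radial recursion and the renormalized functional}
\label{sec:functional}

\subsection{Linear modes}

Fix the slice diffeomorphisms by $\gamma=z^{-2}e^{2\zeta}\exp(2q)$, with $q$ transverse and traceless. The transverse shift is auxiliary and vanishes at linear order. For momentum $\vec k$ of length $k$, put $\Pi=(kk)/k^2$ and $\beta=-\partial_iN^i$. Inside brackets,
\begin{equation}
 e=\dot q+\dot\zeta+\beta\Pi,\qquad \varrho=2z^2(kk)\,(q+\zeta).
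\end{equation}
Since $\av\Pi=1/d$ and two factors of $\Pi$ give zero, the scalar part of $\av{P_2}$ is
\begin{equation}
 \tfrac a2\dot\zeta^2+b\nu\dot\zeta+\tfrac c2\nu^2+\frac\beta d(a\dot\zeta+b\nu)
 +\frac{2z^2k^2}d\,\zeta\big(\tfrac a4\nu-\mu\dot\zeta\big).
\end{equation}
The equations for $\beta$ and $\nu$ give
\begin{equation}
 \nu=-\theta\dot\zeta,\qquad \beta=-\frac\theta2z^2k^2\zeta+\frac{\eta}{2v_S^2}\dot\zeta .
 \label{eq:constraints}
\end{equation}
Substituting, and integrating by parts with the measure $z^{-d}\dd r$, we find
\begin{equation}
 \av{P_2}\simeq-\frac{a}{2d(d-1)}\tr\big(\dot q^2+v_T^2z^2k^2q^2\big)
 +\frac{a\Delta}{2b^2}\big(\dot\zeta^2+v_S^2z^2k^2\zeta^2\big).
 \label{eq:quadratic}
\end{equation}

Both fields obey $\ddot f+d\dot f=x^2f$ with $x=\omega z$, where $\omega=v_Tk$ or $v_Sk$. The decaying solution with unit boundary value is
\begin{equation}
 f(x)=\frac{2(x/2)^{d/2}K_{d/2}(x)}{\Gamma(d/2)}
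 =(\text{even polynomial})+\mathfrak c_d\,\Lambda_d(x)+O(x^{d+1}).
 \label{eq:f}
\end{equation}
Here $\Lambda_d(x)=|x|^d$ for odd $d$ and $\Lambda_d(x)=x^d\log|x|$ for even $d$. The constant $\mathfrak c_d$ is nonzero, and $\mathfrak c_4=-1/16$. The remainder bound holds for all $x>0$, and both $f$ and $\dot f=-xf'$ are positive.

We label external legs by $l$ and write $f_l=f(\omega_lz)$. A graviton leg with polarization $(\epsilon_l\epsilon_l)$, where $\epsilon_l^2=\epsilon_l\cdot\vec k_l=0$, has
\begin{equation}
 \nu=0,\qquad e=\dot f_l\,(\epsilon_l\epsilon_l),\qquad
 \varrho=2z^2f_l\,(k_lk_l)(\epsilon_l\epsilon_l).
 \label{eq:leg}
\end{equation}

\subsection{Local coefficients}

The source is the boundary metric of the level sets,
\begin{equation}
 \hat g=\lim_{z\to0}z^2\gamma=e^{\phi_{(0)}/s}g_{(0)} .
 \label{eq:ghat}
\end{equation}
The second form follows from $\phi=s\log\rho+\phi_{(0)}+\cdots$ in Fefferman--Graham gauge. Scalar insertions are thus insertions of the trace.

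We solve the field equations perturbatively in plane-wave sources with generic momenta. At each order the constraints are algebraic, and $q$ and $\zeta$ obey the equation for $f$ with a source that is $O(z^2)$ at the boundary and decays exponentially in the interior. This has a unique decaying solution with prescribed boundary value. The solution has an expansion in powers and logarithms of $z$, and $\nu,e,\varrho,N^i$ are $O(z^2)$.

Remove $N^i$ by a diffeomorphism that tends to the identity at $z=0$. The field equations are then $\av{P_\nu}=0$ and
\begin{equation}
 (\partial_r+d)\,\frac{\partial\av P}{\partial e}=\cdots,
 \label{eq:recursion}
\end{equation}
where each omitted term is at least quadratic in $(\nu,e,\varrho)$ or has two more slice derivatives. Let $e_\perp$ be the traceless part of $e$. At order $z^j$ these equations express
\begin{equation}
 (d-j)\,a\,e_\perp,\qquad (d-j)\big(a\av e+b\nu\big),\qquad b\av e+c\nu
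\end{equation}
in terms of lower coefficients. Because $a\Delta\ne0$, all coefficients with $j<d$ are local in $\hat g$. This has the following consequence.

\medskip\noindent\textbf{Locality rule.} \emph{Multiply $\sqrt\gamma$ by two or more factors, each of which is $O(z^2)$ and local below order $z^d$. Then every term that survives as $z\to0$ is local.}
\medskip

Indeed, a nonlocal coefficient is accompanied by at least $z^{-d}z^{d}z^2$, up to logarithms.

\subsection{The finite part and its variation}

Since $P$ starts at degree two, the locality rule shows that all divergences of the action are local. We define
\begin{equation}
 W[\hat g]=\fp\int_{z>\varepsilon}\dd r\,\dd^dx\sqrt\gamma\,\av P ,
\end{equation}
where $\fp$ drops the powers and logarithms of $\varepsilon$. We write $\equiv$ for equality up to local functionals, whose Taylor coefficients are polynomials in the momenta.

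Other local schemes, such as that of~\cite{Wu}, give the same $W$ in this sense. Changing the cutoff surface or the surface terms adds only local terms and the integrated $z^d$ coefficients of $\av e$ and $\nu$. These two integrals are local as well. The lapse equation fixes $b\av e+c\nu$. The conserved shift charge $\int\dd^dx\sqrt\gamma\av{EP_E-P}$ vanishes in the vacuum, which fixes the integral of $a\av e+b\nu$.

Any variation about a solution changes the action by
\begin{equation}
 \delta S=\int_{z=\varepsilon}\dd^dx\sqrt\gamma\,\av{P_e\,\tfrac12\gamma^{-1}\delta\gamma}.
 \label{eq:boundaryvar}
\end{equation}
As $P_e=O(z^2)$, this is local whenever $\gamma^{-1}\delta\gamma$ is $O(z^2)$ and local below order $z^d$. We draw two conclusions. First, the cubic term of $W$ is, up to local terms, the cubic action evaluated on the linear modes. Second, if $\widetilde P_2=P_2$, the theories $P+t(\widetilde P-P)$ share a regular vacuum, and differentiation in $t$ gives
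\begin{equation}
 \widetilde W-W\equiv\int_0^1\dd t\ \fp\!\int\dd r\,\dd^dx\sqrt\gamma\,\av{\widetilde P-P}\Big|_t ,
 \label{eq:variation}
\end{equation}
with the integrand evaluated on the solution of the theory at parameter $t$.

\section{Two-point functions and Weyl anomaly}
\label{sec:anomaly}

Inserting Eq.~\eqref{eq:f} into Eq.~\eqref{eq:quadratic} gives the quadratic part of $W$,
\begin{equation}
 W_2\equiv\frac{d\,\mathfrak c_d}2\int\!\frac{\dd^dk}{(2\pi)^d}\Lambda_d(k)
 \Big(\frac{C_T\tr|q|^2}{d(d-1)}+C_S|\zeta|^2\Big),\qquad
 C_T=av_T^d,\quad C_S=-\frac{a\Delta}{b^2}v_S^d ,
 \label{eq:twopoint}
\end{equation}
where $q$ and $\zeta$ now stand for boundary values. The two-point functions do not determine $\sigma=v_S/v_T$. Once $\sigma$ is known they determine $P_2$, because at $v_T=1$
\begin{equation}
 a=2\mu=C_T,\qquad M=-\frac{d\,C_S\,\sigma^{2-d}}{2(d-2)},\qquad
 b=\frac{a^2}{4(M-\mu)},\qquad \Delta=-\frac{b^2C_S}{a\sigma^d}.
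 \label{eq:P2inverse}
\end{equation}

For $d=4$, the terms $P_{n\ge3}$ are $O(z^6)$ and do not contribute to the logarithmic divergence. At order $z^2$, Eq.~\eqref{eq:recursion} and the lapse equation say that $e$ and $\nu$ extremize $\av{P_2}$ algebraically. In $\av{P_2}$ we may replace $\varrho$ by $2\mathsf S$, where $\mathsf S$ is the Schouten tensor. Completing the square in $e$ leaves
\begin{equation}
 -\frac{2\mu^2}{a}\av{\mathsf S^2}+\frac{\Delta}{2a}\nu^2+\frac{bM}{a}\,\nu\av\varrho .
\end{equation}
We extremize over $\nu$, use $E_4=24\av{\varrho^2}=C^2+96\av{\mathsf S^2}$, and restore the Euler term. The coefficient of $\log(1/\varepsilon)$ is then $\int\dd^4x\sqrt{\hat g}\,\cA$, with
\begin{equation}
 \cA=\frac{C_T}{192}\big(\hat C^2-\hat E_4\big)+\frac{\lambda_E}{24}\hat E_4+\frac{C_S}{288}\hat R^2 .
 \label{eq:anomaly}
\end{equation}
Hats refer to $\hat g$. This formula holds for every five-dimensional Lovelock--Horndeski theory with $ab\Delta\ne0$, whatever the signs of $v_T^2$ and $v_S^2$.

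By Eq.~\eqref{eq:ghat},
\begin{equation}
 \hat R=-\frac{3}{2s^2}e^{-\phi_{(0)}/s}\,\Xi,\qquad
 \Xi=(\partial\phi_{(0)})^2+2s\Box\phi_{(0)}-\tfrac23s^2R[g_{(0)}].
\end{equation}
The square $\Xi^2$ found in~\cite{Wu} is therefore the $R^2$ anomaly of $\hat g$, and it is common to the whole class. The anomaly adds only the topological coefficient $\lambda_E$ to the two-point data. All further information must come from higher correlators.

\section{Contact vertices and their singularities}
\label{sec:contact}

Evaluate a vertex of degree $n\ge3$ on $n$ linear modes and keep the part $V$ that is linear in each leg. Its \emph{contact integral} is
\begin{equation}
 I=\fp\int_0^\infty\dd z\,z^{-d-1}V .
\end{equation}
We need to decide when $I$ is local.

\subsection{Soft limits}
\label{subsec:soft}

Let the momenta and polarizations depend analytically on a real parameter $\tau$. Take $\vec k_1$ to be $\tau$ times a unit vector, and let the other momenta be nonzero at $\tau=0$. Insert Eq.~\eqref{eq:f} for the first leg. The polynomial part gives an analytic function of $\tau$, and the remainder is $O(|\tau|^{d+1})$ because the other legs decay exponentially. Hence
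\begin{equation}
 I=(\text{analytic in }\tau)+\mathfrak c_d\,v^d\Lambda_d(\tau)
 \int_0^\infty\dd z\,z^{-d-1}V\Big|_{f_1\to z^d,\ \tau=0}+o(|\tau|^d),
 \label{eq:soft}
\end{equation}
where $v$ is the speed of the soft leg. The displayed integral converges in all our applications. If it is nonzero, $I$ is not analytic in $\tau$ and so is not local. For example, $\nu^n$ on $n$ scalar legs gives a nonzero multiple of $\int z^{-1}\dd z\prod_{l\ge2}\dot f_l>0$, so its contact integral is not local.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $n\ge3$ and $m_0\in\{2,3\}$. If all contact integrals of $\sum_m\xi_m\av{H_{n,m}}$ with at least $m_0$ graviton legs are local, then $\xi_m=0$ for all $m\ge m_0$.}
\medskip

\noindent\emph{Proof.} First take $n$ gravitons. Only $m=n+p$ with $p\ge0$ contributes. By Eqs.~\eqref{eq:gram} and~\eqref{eq:leg}, $H_{n,n+p}$ gives a positive multiple of
\begin{equation}
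 z^{2p}\sum_{|J|=p}\Gram\big(\epsilon_1,\dots,\epsilon_n,\{\vec k_l\}_{l\in J}\big)
 \prod_{l\in J}f_l\prod_{l\notin J}\dot f_l .
 \label{eq:alltensor}
\end{equation}
Suppose $p$ is the smallest value with $\xi_{n+p}\ne0$. We place all momenta and polarizations in a subspace of dimension $n+p\le d$, so that the terms with larger $p$ vanish. There are three cases.

\emph{(i) $p=0$.} Put the hard momenta along $\hat x_n$, and let $\epsilon_2,\dots,\epsilon_n$ be a basis of null vectors for the span of $\hat x_1,\dots,\hat x_{n-1}$. Take $\vec k_1=\tau\hat x_1$ and $\epsilon_1=\hat x_n+i\hat x_2$. One hard leg absorbs the recoil, and its polarization is rotated with it. The $\epsilon_l$ span $\mathbb C^n$, so their Gram determinant is nonzero. The radial integrand in Eq.~\eqref{eq:soft} has one sign.

\emph{(ii) $1\le p\le n-2$.} Put all momenta in a real $p$-plane spanned by the hard ones, and let the $\epsilon_l$ be a null basis of an orthogonal $\mathbb C^n$. Each determinant factorizes into $\Gram(\epsilon)\neq0$ and $\Gram(\vec k_J)\ge0$. The terms with $1\in J$ vanish at $\tau=0$. The others all have the same sign, and at least one is nonzero.

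\emph{(iii) $p=n-1$.} Use the same arrangement, with the soft direction supplying the last dimension of the $p$-plane. By momentum conservation all $\Gram(\vec k_J)$ are equal, and they are $\tau^2$ times a nonvanishing analytic function. Dividing by this factor leaves $z^{2p}\partial_r\prod_lf_l$. Its soft integral is $(2p-d)\int\dd z\,z^{2p-1}\prod_{l\ge2}f_l$, which is nonzero because $2p=m-1<d$.

In each case the contact integral is not local, a contradiction. So $\xi_m=0$ for $m\ge n$.

Now suppose that $m$, with $m_0\le m<n$, is the largest index with $\xi_m\ne0$. Take $m$ gravitons and $n-m$ scalars. Only the monomial $\nu^{n-m}e^m$ has room for $m$ gravitons, and it gives a nonzero multiple of $\Gram(\epsilon_1,\dots,\epsilon_m)\prod_l\dot f_l$. For $m\ge3$ use the arrangement of case (i) in $\mathbb C^m$. For $m=2$ put all momenta along $\hat x_3$ and take $\epsilon_{1,2}=\hat x_1\pm i\hat x_2$. The soft integral is again nonzero, a contradiction. \hfill$\square$

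\subsection{The redundant vertex}

Lemma 1 leaves the two vertices $\nu^n$ and $\nu^{n-1}e$. One combination of them is invisible at $n$ points. To find it, put $\chi=\nu^{n-1}$ and vary the fields by
\begin{equation}
 \delta\gamma_{ij}=2\chi\gamma_{ij},\qquad \delta N^i=-\tfrac\theta2D^i\chi,\qquad
 \delta\nu=-\theta\dot\chi-\eta\chi .
\end{equation}
Inside brackets, $\delta e=\dot\chi+\frac\theta2\hh$ and $\delta\varrho=-2\chi\varrho-2\hh$. The Lagrangian therefore changes by $\sqrt\gamma\av{\dot\chi A+\hh B+\chi C}$, where
\begin{equation}
 A=P_e-\theta P_\nu,\qquad B=\tfrac\theta2P_e-2P_\varrho,\qquad
 C=dP-2\varrho P_\varrho-\eta P_\nu .
\end{equation}
A numerical subscript will denote the part of a given degree. From Eq.~\eqref{eq:P2},
\begin{equation}
 A_1=-\frac\Delta b\nu-M\varrho,\qquad B_1=2Me-\tfrac12\theta\mu\varrho,\qquad
 C_1=-\eta(be+c\nu)-(d-2)M\varrho .
\end{equation}
The term $\av{\hh\varrho}$ is a divergence, and Eq.~\eqref{eq:ibp} with $p=0$ and $p=1$ gives
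\begin{equation}
 \av{\dot\chi A_1+\hh B_1}\simeq\frac{d(n-1)\Delta}{nb}\,\nu^n\av E+(d-2)M\chi\av{E\varrho}.
\end{equation}
When we add $\chi\av{C_1}$, the terms $\chi\av\varrho$ cancel. Through degree $n+1$ the variation is $\av{\cK_n}+\cU$, with
\begin{align}
 \cK_n&=\Big(\frac{d(n-1)\Delta}{nb}-\eta c\Big)\nu^n-\eta b\,\nu^{n-1}e,
 \label{eq:Kn}\\
 \cU&=\av{\dot\chi A_2+\hh B_2+\chi C_2}+(d-2)M\chi\av{e\varrho}+\frac{d(n-1)\Delta}{nb}\,\nu^n\av e .
 \label{eq:U}
\end{align}
The boundary terms dropped here and the term~\eqref{eq:boundaryvar} all fall under the locality rule. On any solution we therefore have
\begin{equation}
 \fp\int\dd r\,\dd^dx\sqrt\gamma\,\big(\av{\cK_n}+\cU\big)\equiv0
 \qquad\text{through order $n+1$ in the sources.}
 \label{eq:redundant}
\end{equation}
In particular, the contact integrals of $\cK_n$ are local. Since $\eta b\ne0$, the polynomials $\cK_n$ and $\nu^n$ span the vertices with $m\le1$. Combining this with section~\ref{subsec:soft}, we conclude:
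\begin{equation}
 \text{a combination of the $H_{n,m}$ has only local contact integrals}
 \iff\text{it lies in }\mathbb R\,\cK_n .
 \label{eq:kernel}
\end{equation}

\subsection{The total-energy singularity with two gravitons}

Two quantities are still undetected: the ratio $\sigma$ and the coefficient of $\cK_n$. One computation detects both.

Take two gravitons whose momenta span the $(\hat x_1,\hat x_2)$ plane, and consider two vertices:
\begin{itemize}
\item the full cubic action with one scalar leg, for which we set $\chi=\zeta$;
\item the vertex $\cU$ with $n-1$ scalar legs, for which $\chi=\nu^{n-1}$.
\end{itemize}
In both cases $\hh=-z^2\chi\,(KK)$ with $\vec K=\vec k_1+\vec k_2$. Let $\Omega=\sum_l\omega_l=k_1+k_2+\omega_\chi$, where $\omega_\chi$ is the sum over scalar legs. At large $z$, $\dot f_l\sim\omega_lzf_l$ and $\dot\chi\sim\omega_\chi z\chi$.

\medskip\noindent\textbf{Lemma 2.} \emph{In a generic theory the polarizations can be chosen so that, after a radial integration by parts, both vertices behave at large $z$ as
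\begin{equation}
 \cG\,z^4\chi f_1f_2\,\big(\cV+O(1/z)\big),\qquad \cV\big|_{\Omega=0}\neq0\ \text{ if all }k_l\neq0 .
 \label{eq:leading}
\end{equation}
Here $\cG\ne0$ is a polarization factor. Every $O(d)$-invariant polynomial in $\vec k_1,\vec k_2$ that is linear in each polarization tensor equals $\cG$ times a polynomial in the lengths $k_1,k_2,K$.}
\medskip

\noindent\emph{Proof.} By Eq.~\eqref{eq:constraints}, the contribution of $P_3$ to the first vertex is
\begin{equation}
 \av{\dot\chi A_2+\hh B_2}+\frac{\eta}{2v_S^2}\,\dot\chi\,\av{\Pi\,\partial_eP_3}.
 \label{eq:hhzeta}
\end{equation}
Gravitons have $\nu=0$, and there Eq.~\eqref{eq:P3} gives
\begin{equation}
 A_2=(3p_3-\theta p_2)e^2+\Gamma_1e\varrho+\hat p\,\varrho^2,\qquad
 B_2=-\Gamma_1e^2-4\hat p\,e\varrho+\tfrac12\theta p_5\varrho^2 .
\end{equation}
The coefficient of $\varrho^2$ in $C_2$ is $-\eta p_4/4$.

The first vertex also contains the cubic part of $\sqrt\gamma\av{P_2}$, in which we replace $-\mu e\varrho$ by $\mu\varrho$ using Eq.~\eqref{eq:ibp}. Its terms come from $e^2$, $\nu e$, $\nu\varrho$ and $\varrho$, and contain the shift at most once. Each therefore has at most two momentum vectors to contract with the polarizations. A radial derivative or $\nu$ contributes one power of $z$, and the shift or $\varrho$ contributes two. So these terms grow no faster than $z^3\chi f_1f_2$.

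Let $n_l$ be the unit vector obtained by rotating $\vec k_l/k_l$ through a right angle in the plane.

\emph{Case $\Gamma_1\ne0$.} Take $\epsilon_l=n_l+i\hat x_3$ and $\cG=\frac{(d-3)!}{d!}(\epsilon_1\cdot\epsilon_2)^2$. The identity
\begin{equation}
 (\epsilon_1\cdot\vec k_2)(\epsilon_2\cdot\vec k_1)=(\epsilon_1\cdot\epsilon_2)(k_1k_2+\vec k_1\cdot\vec k_2)
\end{equation}
proves the last claim of the lemma. It also gives $\Gram(\epsilon_1,\epsilon_2,\vec K)=-(k_1-k_2)^2(\epsilon_1\cdot\epsilon_2)^2$, while $\Gram(\epsilon_1,\epsilon_2,\vec k_l)=-k_l^2(\epsilon_1\cdot\epsilon_2)^2$. All vectors lie in $\mathbb C^3$, so Gram determinants of four or more vanish. The only terms of order $z^4$ are then
\begin{equation}
 \Gamma_1\big(\dot\chi\av{e\varrho}-\av{\hh e^2}\big)
 =-2\Gamma_1\cG z^2\Big(\dot\chi\,(k_2^2\dot f_1f_2+k_1^2f_1\dot f_2)+(k_1-k_2)^2\chi\dot f_1\dot f_2\Big).
\end{equation}
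Thus $\cV=-2\Gamma_1k_1k_2\big(\omega_\chi(k_1+k_2)+(k_1-k_2)^2\big)$, which equals $8\Gamma_1k_1^2k_2^2$ at $\Omega=0$.

\emph{Case $\Gamma_2\ne0$.} This requires $d\ge4$. Take $\epsilon_l=n_l+in_l'$, where $n_l'$ is the copy of $n_l$ in the $(\hat x_3,\hat x_4)$ plane. Then $\epsilon_1\cdot\epsilon_2=0$, and the only polarization structure is
\begin{equation}
 \cG=\frac{(d-4)!}{d!}\Gram(\epsilon_1,\epsilon_2,\vec k_1,\vec k_2)
 =\frac{(d-4)!}{d!}(\epsilon_1\cdot\vec k_2)^2(\epsilon_2\cdot\vec k_1)^2 .
\end{equation}
It needs four momenta, so the terms from $P_2$ and all brackets of weight below four vanish. The brackets $\av{\hh\varrho^2}$ and $\av{\Pi\varrho^2}$ vanish by momentum conservation. The part common to both vertices is
\begin{equation}
 \hat p\big(\dot\chi\av{\varrho^2}-4\av{\hh e\varrho}\big)=8\hat p\,\cG z^4\partial_r(\chi f_1f_2)
 \simeq-8(d-4)\hat p\,\cG z^4\chi f_1f_2 .
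\end{equation}
The vertex $\cU$ has the additional term $-\frac14\eta p_4\chi\av{\varrho^2}=-2\eta p_4\cG z^4\chi f_1f_2$. The vertex~\eqref{eq:hhzeta} has instead
\begin{equation}
 \frac{\eta p_4}{v_S^2}\dot\chi\av{\Pi e\varrho}=\frac{2\eta p_4}{\omega_\chi^2}\,\cG z^2\dot\chi\,\partial_r(f_1f_2)
 \sim2\eta p_4\frac{k_1+k_2}{\omega_\chi}\,\cG z^4\chi f_1f_2 .
\end{equation}
At $\Omega=0$ both vertices give $\cV=-8\Gamma_2$. \hfill$\square$
\medskip

Now divide the contact integral by $\cG$ and regard it as a function of the lengths. The mode function $f$ is holomorphic for $|\arg x|<\pi$, and there it behaves at infinity as a constant times $x^{(d-1)/2}e^{-x}(1+O(1/x))$. In any regular theory, $I/\cG$ is therefore holomorphic where
\begin{equation}
 k_l\notin(-\infty,0]\ \text{ for all }l,\qquad \operatorname{Re}\Omega>0 .
 \label{eq:domain}
\end{equation}
In a generic theory, Eq.~\eqref{eq:leading} makes the integrand a nonzero multiple of $z^\alpha e^{-\Omega z}(\cV+O(1/z))$ with $\alpha\ge(d+3)/2$. So $I/\cG$ diverges like $\Omega^{-\alpha-1}$ as $\Omega\downarrow0$, provided the lengths stay off the cut.

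\section{The correlator-to-Lagrangian map}
\label{sec:proof}

We now prove the reconstruction theorem.

\subsection{The quadratic action}

Assume that the two- and three-point functions agree, and suppose that $\widetilde\sigma\ne\sigma$. Compare the graviton--graviton--scalar correlators for the polarizations that Lemma 2 assigns to $P$. After division by $\cG$, they differ by a polynomial in $(k_1,k_2,k_3)$ on the open set of real triangles.

Choose a nonreal $k_3$ with $(\widetilde\sigma-\sigma)\operatorname{Re}k_3>0$, and put $k_1=k_2=-\sigma k_3/2$. Join the side lengths of a real triangle to this point by a straight segment. Along the segment no length meets the cut, and $\Omega=k_1+k_2+\sigma k_3$ decreases to zero through positive values. The real part of $\widetilde\Omega=k_1+k_2+\widetilde\sigma k_3$ stays positive, endpoint included.

By Eq.~\eqref{eq:domain}, the polynomial relation continues along the segment. The correlator of $\widetilde P$ stays bounded and that of $P$ diverges, which is a contradiction. Hence $\widetilde\sigma=\sigma$, and Eq.~\eqref{eq:P2inverse} gives $\widetilde P_2=P_2$.

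\subsection{Induction on the degree}

Let $\delta P=\widetilde P-P$, and suppose that $\delta P_j=0$ for $j<n$, where $n\ge3$. By Eq.~\eqref{eq:variation}, the correlators with fewer than $n$ points agree, and the $n$-point functions differ by the contact integrals of $\delta P_n$. By Eq.~\eqref{eq:kernel}, they agree exactly when
\begin{equation}
 \delta P_n=\xi\,\cK_n
\end{equation}
for some $\xi$. This proves that Eq.~\eqref{eq:main} is sufficient, and that it is necessary for $n=3$. To complete the induction we must show that agreement at $n+1$ points forces $\xi=0$.

Apply Eq.~\eqref{eq:redundant} to each interpolating theory in Eq.~\eqref{eq:variation}. The $(n+1)$-point functions then differ by the contact integrals of
\begin{equation}
 \av{\delta P_{n+1}}-\xi\int_0^1\dd t\ \cU\big|_t .
 \label{eq:next}
\end{equation}
Every term of $\cU$ needs at least $n-1$ scalar legs, so $\cU$ does not contribute when three or more legs are gravitons. Lemma 1 with $m_0=3$ shows that $\delta P_{n+1}$ contains only $H_{n+1,m}$ with $m\le2$.

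Now take two gravitons and $n-1$ scalars. The polynomial $\delta P_{n+1}$ contributes only a multiple of $\chi\av{e^2}$, which grows like $z^2\chi f_1f_2$. On these legs $\cU$ depends only on $P_2$ and $p_2,\dots,p_5$. These are independent of $t$, even for $n=3$. So Eq.~\eqref{eq:next} behaves as $-\xi$ times Eq.~\eqref{eq:leading}.

Keep $\vec k_1,\vec k_2$ and the polarizations fixed. Give $n-2$ of the scalars a common momentum $\vec k_3$ in the $(\hat x_1,\hat x_2)$ plane, and let the last scalar carry the remaining momentum $\vec k_4$. The contact integral depends on the scalar momenta only through the lengths $k_3$ and $k_4$. If it is local, we average over the sign of the component of $\vec k_3$ normal to $\vec K$ and find that it is a polynomial in $k_3^2$ and $k_4^2$.

Continue $(k_3,k_4)$ along a straight segment to nonreal values with
\begin{equation}
 \Omega=k_1+k_2+\sigma\big((n-2)k_3+k_4\big)=0 .
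\end{equation}
A polynomial stays bounded, whereas the contact integral diverges unless $\xi=0$. Hence $\xi=0$, and the theorem follows. \hfill$\square$

\section{Closed inverse for the string-derived theory}
\label{sec:string}

\subsection{Forward map}

For the action~\eqref{eq:sdlh}, introduce
\begin{equation}
 \cN=\frac{\ell^3}{16\pi G_5},\qquad
 (\ab_0,\dots,\ab_4)=\Big(\alpha_0s^2,\ \frac{\alpha_1}{\ell^2},\ \frac{\alpha_2s^2}{\ell^2},\
 \frac{\alpha_3s^3}{\ell^2},\ \frac{\alpha_4s^4}{\ell^2}\Big),
\end{equation}
and rescale the metric so that $y=1$ on the vacuum. Appendix~\ref{app:wave} gives
\begin{equation}
 \begin{aligned}
 \frac P\cN={}&y^{1/2}\big(12\varrho+24\ab_1\varrho^2\big)
 +y^{-1/2}\big(12E^2+4\ab_0-24\ab_2\varrho+48\ab_1E^2\varrho\big)\\
 &+y^{-3/2}\big(16\ab_4-\tfrac{64}3\ab_3E+24\ab_2E^2-8\ab_1E^4\big).
 \end{aligned}
 \label{eq:Psdlh}
\end{equation}
Following~\cite{Wu}, put $T=3-\ab_0+12\ab_2-8\ab_3$ and $Q=T+12\ab_2$. The vacuum equations~\eqref{eq:vaceq} become
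\begin{equation}
 24\ab_1=T+Q+6,\qquad 8\ab_4=8\ab_3-6\ab_2-\ab_0 .
 \label{eq:sdlhvac}
\end{equation}
Differentiating Eq.~\eqref{eq:Psdlh}, with $\mu=P_\varrho-P_{E\varrho}$ before the subtraction of total derivatives, we obtain
\begin{equation}
 \begin{aligned}
 (a,b,c,\mu)&=\cN\big({-8T},\ 4(3-\ab_0),\ {-2(3+\ab_0)},\ {-4Q}\big),\\
 (p_3,p_4,\lambda_E)&=\cN\ab_1\,(-32,\ 48,\ 24).
 \end{aligned}
 \label{eq:forward}
\end{equation}
Since $\Gamma_2=\eta p_4/4$, a regular SDLH vacuum is generic exactly when $\alpha_1\ne0$.

The anomaly of~\cite{Wu} is normalized as $-8\pi G_5\cA$ and written as $a_EE_4+a_CC^2-\kappa\Xi^2/4$. Equation~\eqref{eq:anomaly} gives
\begin{equation}
 a_C=\frac{\ell^3Q^2}{48T},\qquad a_E+a_C=-\frac{\ell\alpha_1}2,\qquad
 \frac{s^4\kappa}{\ell^3}=\frac{\big(T^2-(3-\ab_0)Q\big)^2}{32T\big(T(3+\ab_0)-(3-\ab_0)^2\big)} .
\end{equation}
All three agree with the results obtained there from the Fefferman--Graham recursion.

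\subsection{Rational inverse}

The two-point functions supply $C_T$ and $C_S$. The position of the singularity in the graviton--graviton--scalar function supplies $\sigma$. Two more numbers come from the three-graviton function.

With $\hat g=\exp(2q)$, take a soft leg of momentum $\tau\hat x_1$ and traceless polarization $\diag(0,t_2,t_3,t_4)$. Let the two hard legs have momenta $\pm k\hat x_4$ and polarization $\diag(1,-1,0,0)$ at $\tau=0$. Appendix~\ref{app:soft} shows that the leading nonanalytic term in the trilinear part of $W$, per unit volume, is
\begin{equation}
 -\frac{C_T}{30}\Big(\big(1+\tfrac32u_3\big)t_4+\big(\tfrac32u_3+4u_4\big)t_3\Big)\tau^4\log|\tau|,
 \qquad u_3=\frac{p_3}a,\quad u_4=\frac{p_4}\mu .
 \label{eq:softTTT}
\end{equation}
As $t_3$ and $t_4$ are independent, this measures both $u_3$ and $u_4$.

Equations~\eqref{eq:twopoint} and~\eqref{eq:forward} give
\begin{equation}
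 u_3=\frac{4\ab_1}T,\qquad u_4=-\frac{12\ab_1}Q,\qquad C_T=-\frac{8\cN Q^2}T,\qquad
 1+\frac{2C_S}{\sigma^2C_T}=1-\frac M\mu=\frac{T^2}{(3-\ab_0)Q}.
\end{equation}
Together with Eq.~\eqref{eq:sdlhvac}, these relations can be solved in sequence:
\begin{equation}
 \begin{gathered}
 \ab_1=\Big(4-\frac2{3u_3}+\frac2{u_4}\Big)^{-1},\qquad T=\frac{4\ab_1}{u_3},\qquad
 Q=-\frac{12\ab_1}{u_4},\qquad \cN=-\frac{TC_T}{8Q^2},\\
 \ab_0=3-\frac{T^2}{Q}\,\frac{\sigma^2C_T}{\sigma^2C_T+2C_S},\qquad
 \ab_2=\frac{Q-T}{12},\qquad \ab_3=\frac{3+Q-2T-\ab_0}8 .
 \end{gathered}
 \label{eq:inverse}
\end{equation}
The second vacuum equation then gives $\ab_4$. No denominator vanishes on a regular vacuum with $\alpha_1\ne0$. Two further relations test membership in the SDLH family:
\begin{equation}
 \frac{C_S}{\sigma^4C_T}=1-\frac{T(3+\ab_0)}{(3-\ab_0)^2},\qquad \lambda_E=24\cN\ab_1 .
\end{equation}
Given the unit $G_5$ and the slope $s$, Eq.~\eqref{eq:inverse} fixes $\ell$ and all the $\alpha_i$. At fixed internal dimension, the triangular Kaluza--Klein inverse of~\cite{Wu} converts them into the parent string-frame coefficients. The quartet used there is thus determined by boundary correlators.

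\subsection{Kinetic signs}

Continue Eq.~\eqref{eq:quadratic} to Lorentzian signature. The squared time derivatives of $q$ and $\zeta$ appear with positive multiples of $\mu$ and $-M$. Positive kinetic energy for both requires $\mu>0>\mu+a^2/4b$, and hence $b<0$. For the SDLH theory with $G_5>0$, this is
\begin{equation}
 \alpha_0s^2>3 .
\end{equation}
The value $\alpha_0=-4/5$ adopted in~\cite{Wu} violates this bound for every real $s$. A wrong-sign tensor kinetic term for $\alpha_0<0$ was found on different backgrounds in~\cite{WuBH}.

The vacuum is regular, with both kinetic signs positive, on the nonempty open set
\begin{equation}
 \ab_0>3,\qquad T<0,\qquad Q<0,\qquad T^2>(3-\ab_0)Q .
\end{equation}
The inverse~\eqref{eq:inverse} needs only regularity, which also occurs for $\alpha_0<0$. For instance, $(\ab_0,T,Q)=(-1,1,\frac18)$ has $v_T^2=\frac18$ and $v_S^2=\frac1{14}$.

\section{Conclusions}
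\label{sec:conclusions}

In every boundary dimension $d\ge3$, the vacuum correlators of a generic Lovelock--Horndeski theory determine all of its infinitely many couplings, up to constant disformal transformations and terms without dynamics. At each degree exactly one coupling escapes the correlators of the same order. It is detected one order later by the total-energy singularity with two gravitons, which also fixes the ratio of the two speeds. For the string-derived family this gives a rational inverse whose inputs are all derivatives of $W$.

The results concern classical bulk gravity and hold order by order in the sources. Our regular domain is smaller than the domain of the near-boundary analysis in~\cite{Wu}, because there is no decaying Euclidean mode when a squared speed is not positive. The anomaly~\eqref{eq:anomaly} does not need this restriction. We have not settled uniqueness on the locus $\Gamma_1=\Gamma_2=0$, which contains all theories whose Lagrangian has weight at most two. There the leading singularity in Lemma 2 vanishes.

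\appendix

\section{Covariant Galileons and the radial wave equation}
\label{app:wave}

In this appendix $[\,\cdots]$ is the $(d+1)$-dimensional bracket, and the scalar is normalized to $\phi=r$. Let $\Phi=\nabla\nabla\phi$ and $\Psi=\nabla\phi\otimes\nabla\phi$, and let $\cR$ be half the bulk Riemann tensor. The shift-symmetric generalized Galileons of~\cite{DGSZ} are sums over $m$ of
\begin{equation}
 \sum_p\frac{(-1/4)^p\,m!}{p!\,(m-2p)!}\,F_{m,p}(X)\,[\cR^p\Phi^{m-2p}],\qquad F_{m,p}'=F_{m,p-1}.
\end{equation}
Equivalently, they are the Lagrangians $[F(X,\Phi,\cR)]$ with $F$ polynomial in $(\Phi,\cR)$ and
\begin{equation}
 F_{\Phi\Phi}+4F_{X\cR}=0 .
 \label{eq:covwave}
\end{equation}
We take this as the definition of the class. The Lovelock densities are $F=\cR^p$, and for $d=3$ the weights $0,\dots,3$ are the four Horndeski Lagrangians.

For polynomials $Y$ and $Z$ we have
\begin{align}
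 [\Psi Y]&=X[Y]-[(\Psi\Phi)Y_\Phi]-2[(\Psi\cR)Y_\cR],\\
 \nabla^N\big(\phi_M\,\delta^{M\cdots}_{N\cdots}Z\big)&=[\Phi Z]+2[(\Psi\Phi)Z_X]-[(\Psi\cR)Z_\Phi],
\end{align}
where $(\Psi\Phi)^N_M=\phi_M\phi^L\Phi^N_L$ and $(\Psi\cR)^{N_1N_2}_{M_1M_2}=\phi_{M_1}\phi^L\cR^{N_1N_2}_{LM_2}$. The first identity is the Laplace expansion of the Kronecker delta. The second uses the Bianchi identity and the commutator of covariant derivatives.

Let $U$ solve Eq.~\eqref{eq:covwave}, and put $Y=2U_X$ and $Z=U_\Phi$. Adding the two identities gives
\begin{equation}
 [\Psi Y]=[2XU_X+\Phi U_\Phi]+\text{divergence}.
\end{equation}
The operators $2X\partial_X+\Phi\partial_\Phi$ and $2\partial_X$ both preserve solutions of Eq.~\eqref{eq:covwave}. On the Cauchy data at $\Phi=0$ they act as first-order ordinary differential operators in $X$, so both are surjective for $X>0$. Up to divergences, the class therefore consists exactly of the Lagrangians $[\Psi Y]$ with $Y$ a solution of Eq.~\eqref{eq:covwave}.

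The factor $\Psi$ supplies $X=1/y$ and projects all other indices onto the slice. There $\Phi=E/y$, and the Gauss equation gives $\cR=\varrho-E^2/y$. With $\sqrt G=\sqrt{y\gamma}$, a term of weight $m\le d$ takes the form~\eqref{eq:action} with
\begin{equation}
 P=\frac{d!}{(d-m)!}\,y^{-1/2}\,Y\Big(\frac1y,\frac Ey,\varrho-\frac{E^2}y\Big).
 \label{eq:kelvin}
\end{equation}
The chain rule gives
\begin{equation}
 (\partial_E^2-4\partial_y\partial_\varrho)\big(y^{-1/2}Y\big)=y^{-5/2}\big(Y_{\Phi\Phi}+4Y_{X\cR}\big).
\end{equation}
Since the substitution~\eqref{eq:kelvin} is invertible, this proves Eq.~\eqref{eq:action}.

The Einstein and Gauss--Bonnet terms correspond to
\begin{equation}
 Y=\frac{\cR}X+\frac{2\Phi^2}{X^2},\qquad
 Y=\frac{\cR^2}X+\frac{4\cR\Phi^2}{X^2}+\frac{8\Phi^4}{3X^3}.
\end{equation}
The terms $X^j$, $X\Box\phi$ and $\cG^{MN}\phi_M\phi_N$ correspond to $Y=X^{j-1}$, $\frac23\Phi$ and $-\frac12\cR$. Restoring $\phi=-2sr$ gives Eq.~\eqref{eq:Psdlh}.

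\section{Soft limit of the three-graviton function}
\label{app:soft}

Take $d=4$. By Eq.~\eqref{eq:soft}, we may replace the soft leg by the homogeneous perturbation $\diag(w_1,\dots,w_4)$ with $w_i=t_iz^4$. Write the hard legs as $h(r,x_4)\diag(1,-1,0,0)$, with $h=f\,(e^{ikx_4}+e^{-ikx_4})$. The metric is then diagonal, and
\begin{equation}
 e=\diag(\dot w_1+\dot h,\ \dot w_2-\dot h,\ \dot w_3,\ \dot w_4),
\end{equation}
so $\av{e^2}$ has no cubic part.

Let a prime denote $\partial/\partial x_4$. The nonzero sectional curvatures are $z^2e^{-2w_4}$ times $-h''-h'^2$, $h''-h'^2$ and $h'^2$, in the planes $14$, $24$ and $12$. After the replacement of $-\mu e\varrho$ by $\mu\varrho$, the terms linear in $w$ and quadratic in $h$ are
\begin{equation}
 \frac\mu3z^2w_4h'^2-\frac{p_3}4(\dot w_3+\dot w_4)\dot h^2+\frac{p_4}3z^2\dot w_3\,h''\dot h .
\end{equation}
With $x=v_Tkz$ and $v_T^2=2\mu/a$, the integral in Eq.~\eqref{eq:soft} becomes
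\begin{equation}
 2a\int_0^\infty\frac{\dd x}x\Big(\tfrac16t_4\,x^2f^2+u_3(t_3+t_4)\dot f^2+\tfrac23u_4t_3\,x^2f\dot f\Big).
\end{equation}
Multiplying the mode equation by $\dot f$ and integrating by parts gives
\begin{equation}
 4\int\frac{\dd x}x\dot f^2=\int\frac{\dd x}x\,x^2f\dot f=\int\frac{\dd x}x\,x^2f^2
 =\frac14\int_0^\infty x^5K_2(x)^2\,\dd x=\frac85 .
\end{equation}
Including the factor $\mathfrak c_4v_T^4=-v_T^4/16$ yields Eq.~\eqref{eq:softTTT}.

This computation involves only gravitons, so it also applies to Einstein--Gauss--Bonnet gravity with a cosmological constant, where $u_4=-3u_3=4\ab_1/(1-4\ab_1)$. At the thermal ratio $t_4=-3t_3$, the bracket in Eq.~\eqref{eq:softTTT} is $t_4(1-\frac5{36}\mathsf t_2)$. Here $\mathsf t_2=48\ab_1/(1-4\ab_1)$ is the energy-flux parameter of that theory~\cite{Buchel}. This matches the factor $\frac65-\frac16\mathsf t_2$ in the conformal shear sum rule of~\cite{CDP}.

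\end{document}
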